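\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\renewcommand{\thecorollaryalpha}{\Alph{theoremalpha}}

\newcommand{\ww}{\mathbf{w}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title{A Short Proof That Eventual Nonstandard Koszulness Fails}
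\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Passing to a high Veronese subring usually improves the equations of a graded ring. The Koszul property makes this precise. A standard graded algebra $G$ over a field $\KK$ is \emph{Koszul} when $\KK$ has a linear free resolution over $G$ \cite{priddy70}. By a theorem of Backelin, all high Veronese subrings of a finitely generated standard graded algebra are Koszul \cite{backelin86}, and over an infinite field they even have quadratic Gr\"obner bases \cite{ERT94}.

It is natural to ask for the same behavior when the variables have different degrees. Give $S=\KK[x_1,\ldots,x_n]$ the grading $\deg(x_i)=w_i$, where $\ww\in\ZZ^n_{\geq1}$. Let $S^{(e)}=\bigoplus_{j\geq0}S_{je}$, and let $\mfm$ be its homogeneous maximal ideal. The ring $S^{(e)}$ is called \emph{nonstandard Koszul} when
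\[
G=\gr_{\mfm}\big(S^{(e)}\big)=\bigoplus_{k\geq0}\mfm^k/\mfm^{k+1}
\]
is Koszul \cite[Definition~5.1]{HRW98}. We need only one fact about this notion: a Koszul algebra $G$ is \emph{quadratic}, meaning that the kernel of $\Sym(G_1)\to G$ is generated in degree two \cite[Remark~2.6(1)]{CDR13}. Davis, Erman, and Martinova proposed the following weighted form of Backelin's theorem.

\begin{conjecture}[{\cite[Conjecture~1.5]{DM25}}]\label{con:DEM}
For each $\ww$, all but finitely many of the rings $S^{(e)}$ are nonstandard Koszul.
\end{conjecture}

The conjecture holds for $n\leq2$ \cite[Proposition~5.3]{HRW98}. In three variables, isolated bad values of $e$ were found by Davis and Martinova \cite[Remark~1.6]{DM25} and by Chase et al.\ \cite[Proposition~4.3]{CFHMNSS26}. Bruce then disproved the conjecture with the following theorem, for which we give a short proof.

\begin{theoremalpha}[Bruce \cite{bruce26}]\label{thm:main}
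Let $\ww=(1,4,7,9)$. For every $e\geq21$ with $e\equiv3\pmod 9$, the ring $S^{(e)}$ is not nonstandard Koszul.
\end{theoremalpha}

The starting point is Bruce's. We use her relation $f^3=g_1g_2g_3$ and her observation that $f^2$ factors in only one way, which she calls midpoint-rigidity. Cubic relations of this shape also appear in \cite{CFHMNSS26}. The relation is hard to avoid, since for $e=21$ it is the only nonquadratic minimal relation \cite[Example~1.2]{bruce26}. Both of the remaining steps can be simplified.
\begin{enumerate}
\item Bruce presents $G$ by its indecomposable monomials and proves that a certain cubic is a minimal generator of the defining ideal. We apply the linear form ``coefficient of $f$''. If $G$ were quadratic, this form would extend to a ring homomorphism, and the relation would read $1=0$. This is the standard device of finding a point that lies on every quadric containing a variety but not on the variety.
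\item Bruce proves that $f^2$ factors uniquely by a case analysis of a linear Diophantine equation. We need only that the subset sums of $\{1,4,7\}$ are distinct modulo $9$.
\end{enumerate}

The argument in (1) never refers to the degrees of $f$ and the $g_i$, whereas \cite[Lemma~2.1]{bruce26} requires all four to have degree $e$. Under that requirement, a fixed grading in three variables yields only finitely many bad $e$ \cite[Proposition~2.3]{bruce26}, and the case $n=3$ is left open in both \cite{bruce26} and \cite{CFHMNSS26}. Without it, the same short argument settles this case.

\begin{theoremalpha}\label{thm:three}
Let $\ww=(1,5,12)$. For every $e\geq15$ with $e\equiv3\pmod{12}$, the ring $S^{(e)}$ is not nonstandard Koszul.
\end{theoremalpha}

\begin{example}
For $\ww=(1,5,12)$ and $e=15$, the relation is $(x_1x_2x_3^2)^3=(x_1^3x_3)(x_2^3)(x_3^5)$. The monomial being cubed has degree $30$, and the three factors on the right have degrees $15$, $15$, and $60$.
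\end{example}

Adjoining variables extends Bruce's corollary for $n\geq4$ to the best possible range.

\begin{corollaryalpha}\label{cor:more}
Conjecture~\ref{con:DEM} has a counterexample in $n$ variables for each $n\geq3$.
\end{corollaryalpha}

Bruce also showed that the primitive counterexamples in $\ZZ^4_{\geq1}$ have lower density at least $3/(40\pi^2)$. In fact, almost every weight vector is a counterexample.

\begin{theoremalpha}\label{thm:density}
Let $n\geq3$, and let $\cB_n\subset\ZZ^n_{\geq1}$ consist of the weight vectors for which Conjecture~\ref{con:DEM} is false. Then
\[
\lim_{N\to\infty}\frac{\#\left(\cB_n\cap[1,N]^n\right)}{N^n}=1.
\]
\end{theoremalpha}

Primitive vectors in $\ZZ^4_{\geq1}$ have density $1/\zeta(4)$ \cite{nymann72}, so the density that Bruce bounds is exactly $90/\pi^4\approx0.924$. Section~\ref{sec:obstruction} proves the first three results. Section~\ref{sec:density} is needed only for Theorem~\ref{thm:density}.

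\section{The Coefficient Obstruction}\label{sec:obstruction}

Call a monomial $f\in\mfm$ \emph{rigid} if $f^2=uv$, with $u,v\in\mfm$ monomials, forces $u=v=f$.

\begin{lemma}[Coefficient Obstruction]\label{lem:obstruction}
If $f$ is rigid and $f^3=g_1g_2g_3$ for monomials $g_i\in\mfm$ with $g_1\neq f$, then $S^{(e)}$ is not nonstandard Koszul.
\end{lemma}

\begin{proof}
Let $\lambda(p)$ and $\mu(p)$ be the coefficients of $f$ and $f^2$ in a polynomial $p$. Rigidity says that
\[
\mu(pq)=\lambda(p)\lambda(q)\qquad\text{for all }p,q\in\mfm.
\]
We have $\lambda(\mfm^2)=0$, because $f=uv$ would give $f^2=u\cdot vf$. Hence $\mu(\mfm^3)=0$. So $\lambda$ is a linear form on $G_1=\mfm/\mfm^2$, and it satisfies every quadratic relation of $G$: if $p_i,q_i\in\mfm$ and $\sum p_iq_i\in\mfm^3$, then $\sum\lambda(p_i)\lambda(q_i)=\mu(\sum p_iq_i)=0$. Were $G$ quadratic, $\lambda$ would extend to an algebra homomorphism $G\to\KK$, giving $1=\lambda(f)^3=\lambda(g_1)\lambda(g_2)\lambda(g_3)=0$.
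\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $e=9k+12$ with $k\geq1$, and put $f=x_1x_2x_3x_4^k$. Then
\[
f^3=\big(x_1^3x_4^{k+1}\big)\big(x_2^3x_4^{k}\big)\big(x_3^3x_4^{k-1}\big),
\]
where $f$ and the three factors have degree $e$. If $f^2=uv$ with $u,v\in\mfm$ monomials, then $u/f$ has degree $0$ and equals $x_4^d\,p/q$ for some $d\in\ZZ$ and monomials $p,q$ dividing $x_1x_2x_3$. The eight such monomials have degrees $0,1,4,5,7,8,11,12$, which are distinct modulo $9$. So $p=q$ and $u=f$. Thus $f$ is rigid, and Lemma~\ref{lem:obstruction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $e=12k+3$ with $k\geq1$, and put $f=x_1x_2x_3^{2k}$, which has degree $2e$. Then
\[
f^3=\big(x_1^3x_3^{k}\big)\big(x_2^3x_3^{k-1}\big)\big(x_3^{4k+1}\big),
\]
with factors of degrees $e$, $e$, and $4e$. Suppose $f^2=uv$ with $u,v\in\mfm$ monomials and $\deg u\leq\deg v$. Then $\deg u$ is $e$ or $2e$, hence is $3$ or $6$ modulo $12$. The nine monomials dividing $x_1^2x_2^2$ have degrees $0,1,2,5,6,7,10,11,12$. Therefore $u$ is $x_1x_2$ times a power of $x_3$ and has degree $2e$, so $u=f$. Thus $f$ is rigid, and Lemma~\ref{lem:obstruction} applies.
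\end{proof}

Say that $\ww$ is \emph{obstructed} if, for infinitely many $e$, the ring $S^{(e)}$ contains monomials as in Lemma~\ref{lem:obstruction}. Every obstructed vector lies in $\cB_n$.

\begin{proof}[Proof of Corollary~\ref{cor:more}]
A divisor of $f^2$ involves only the variables of $f$, so rigidity survives the addition of new variables. Appending arbitrary weights to an obstructed vector, such as $(1,5,12)$, therefore gives an obstructed vector.
\end{proof}

\section{Density of Obstructed Weights}\label{sec:density}

As in \cite[Section~3]{bruce26}, we work modulo the last weight $m$ and divide by a weight that is a unit. Let $\overline z\in[0,m)$ be the remainder of $z$ modulo $m$, let $\|z\|_m$ be the distance from $z$ to $m\ZZ$, and let $\{\alpha\}$ be the fractional part of $\alpha$. Call a pair of integers $(a,m)$ with $m\geq1$ \emph{admissible} if there are integers $q$, $\eta\geq0$, and $J,j_1,j_2\geq1$ such that
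\begin{enumerate}
\item[(i)] $a+\eta\equiv Jq\pmod m$;
\item[(ii)] $j_1+j_2<3J$ and $\overline{j_1q}+\overline{j_2q}\leq3\eta$;
\item[(iii)] $\|jq\|_m>2\eta$ for $0<j<2J$.
\end{enumerate}
The first two conditions provide the cubic relation, and the third provides rigidity.

\begin{proposition}\label{prop:admissible}
If $(a,m)$ is admissible, $\gcd(w_2,m)=1$, and $w_1\equiv aw_2\pmod m$, then $(w_1,w_2,m)$ is obstructed.
\end{proposition}

\begin{proof}
Let $e\equiv qw_2\pmod m$. Given $i,h,j$, there is a Laurent monomial $x_1^ix_2^hx_3^\ell$ of degree $je$ exactly when $ia+h\equiv jq\pmod m$. It is then unique, and we denote it by $[i,h,j]$. For fixed $i,h\geq0$ and $j\geq1$, it lies in $\mfm$ once $e$ is large. Put $h_1=\overline{j_1q}$ and $h_2=\overline{j_2q}$. By (i) and (ii), for large $e$ the monomial $f=[1,\eta,J]$ and the three factors in
\[
f^3=[0,h_1,j_1]\cdot[0,h_2,j_2]\cdot[3,\;3\eta-h_1-h_2,\;3J-j_1-j_2]
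\]
all lie in $\mfm$, and the first factor is not $f$.

Suppose $f^2=uv$ with $u,v\in\mfm$ monomials, and write $u=[i,h,j]$. Then $0\leq h\leq2\eta$ and $0<j<2J$. After exchanging $u$ and $v$, we may assume $i\leq1$. If $i=0$, then $h\equiv jq$, contrary to (iii). So $i=1$ and $h-\eta\equiv(j-J)q$. Since $|h-\eta|\leq\eta$ and $|j-J|<J$, condition (iii) forces $j=J$. It also gives $\eta<m$, so $h=\eta$ and $u=f$. Thus $f$ is rigid.
\end{proof}

\begin{lemma}\label{lem:most}
Let $E_m$ be the set of $a\in\{0,\ldots,m-1\}$ for which $(a,m)$ is not admissible. Then $\#E_m=o(m)$.
\end{lemma}

\begin{proof}
Fix an irrational $\alpha\in(0,1)$. We claim that $(a,m)$ is admissible whenever $m$ is large and $a/m$ is close to $\alpha$. We use Kronecker's theorem that the positive multiples of an irrational number are dense modulo $1$ \cite[Theorem~439]{hardyWright}. It gives $j_1\geq1$ with $\{j_1\alpha\}\in(\frac13,\frac12)$. Applied to $-j_1\alpha$, it also gives arbitrarily large $j_2\equiv1\pmod{j_1}$ with $\theta\coloneqq\{-j_2\alpha\}\in(\frac13,\frac12)$. Let $r$ be the integer $j_2\alpha+\theta$, and let $J$ be the remainder of $rj_1$ modulo $j_2$. Since $J/j_2=\{j_1\alpha+j_1\theta/j_2\}$, we can fix $j_2$ so large that
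\[
(j_1+j_2)/3<J<j_2/2.
\]

Choose $k$ with $kj_1\equiv1\pmod{j_2}$. Then $Jk\equiv r\pmod{j_2}$, so $\{Jk/j_2-\alpha\}=\theta/j_2$. Set $q=\lceil km/j_2\rceil$ and $\eta=\overline{Jq-a}$, so that (i) holds and $\overline{j_2q}<j_2$. As $m\to\infty$ and $a/m\to\alpha$, we have $q/m\to k/j_2$, and hence
\[
\frac{\eta}{m}\to\frac{\theta}{j_2},\qquad
\frac{\overline{j_1q}+\overline{j_2q}}{m}\to\frac1{j_2},\qquad
\frac{\|jq\|_m}{m}\to\frac{\|jk\|_{j_2}}{j_2}\geq\frac1{j_2}\quad\text{for }0<j<2J.
\]
Because $2\theta<1<3\theta$, conditions (ii) and (iii) eventually hold. This proves the claim.

Given $\varepsilon>0$, cover the rational points of $[0,1]$ by open intervals of total length less than $\varepsilon$, and cover the irrational points by the neighborhoods from the claim. Take a finite subcover. For large $m$, the points $a/m$ with $a\in E_m$ all lie in the finitely many intervals of the first kind. So $\#E_m\leq\varepsilon m+O_\varepsilon(1)$.
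\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By the proof of Corollary~\ref{cor:more}, it suffices to show that only $o(N^3)$ triples $\ww\in[1,N]^3$ are unobstructed. First count those with $\gcd(w_2,w_3)=1$. Given $w_2$ and $m=w_3$, Proposition~\ref{prop:admissible} confines $w_1$ to $\#E_m$ classes modulo $m$. Each class has at most $2N/m$ members in $[1,N]$. The count is therefore at most $2N^2\sum_{m\leq N}\#E_m/m$, which is $o(N^3)$ by Lemma~\ref{lem:most}.

In general, put $g=\gcd(w_2,w_3)$ and $d=\gcd(w_1,g)$. The monomials of degree divisible by $g$ are the monomials in $x_1^{g/d},x_2,x_3$. So $S^{(ge)}$ is the $e$-th Veronese subring for the weights $\ww'=(w_1/d,\,w_2/g,\,w_3/g)$, whose last two entries are coprime. If $\ww$ is unobstructed, then so is $\ww'$. Since $\ww'$, $d$, and $g$ determine $\ww$, for each fixed $M$ there are $o(N^3)$ unobstructed triples with $g\leq M$. At most $\sum_{g>M}N(N/g)^2\leq N^3/M$ triples have $g>M$. Letting $M\to\infty$ finishes the proof.
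\end{proof}

\begin{remark}
Bruce's density bound follows from Proposition~\ref{prop:admissible} alone. Take $(J,j_1,j_2)=(2,1,4)$, $q=\lceil m/4\rceil$, and $\eta=2q-a$. For $(a,m)=(5,12)$ this gives the monomials in the proof of Theorem~\ref{thm:three}, with $x_1$ and $x_2$ exchanged. For large $m$ and $\eta\geq0$, conditions (ii) and (iii) become $3a\leq q+m$ and $2a>7q-m$. So $(a,m)$ is admissible whenever $3m/8+3\leq a\leq5m/12$. Choosing $w_1,w_2\leq m\leq N$ accordingly, and any $w_4\leq N$, produces
\[
N\sum_{m\leq N}\phi(m)\left(\frac m{24}+O(1)\right)\sim\frac{N^4}{12\pi^2}
\]
primitive counterexamples in $[1,N]^4$. The asymptotic follows by partial summation from $\sum_{m\leq N}\phi(m)\sim3N^2/\pi^2$ \cite[Theorem~330]{hardyWright}. The constant $1/(12\pi^2)$ already exceeds $3/(40\pi^2)$.
\end{remark}

\begin{thebibliography}{CFH$^+$26}

\bibitem[Bac86]{backelin86}
J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Algebra, algebraic topology and their interactions (Stockholm, 1983), Lecture Notes in Math.\ 1183, Springer, 1986, 79--100.

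\bibitem[Bru26]{bruce26}
J.~Bruce, \emph{Eventual nonstandard Koszulness fails for Veronese subrings of weighted polynomial rings}, arXiv:2608.23913, 2026.

\bibitem[CDR13]{CDR13}
A.~Conca, E.~De~Negri, and M.~E.~Rossi, \emph{Koszul algebras and regularity}, Commutative algebra, Springer, 2013, 285--315.

\bibitem[CFH$^+$26]{CFHMNSS26}
B.~Chase, L.~Fiorindo, T.~Holleben, E.~Marangone, T.~T.~Nguy{\~{\^e}}n, A.~Seceleanu, and S.~Singh, \emph{Weighted Veronese rings via convex semigroups}, arXiv:2603.12441, 2026.

\bibitem[DM25]{DM25}
C.~M.~Davis and B.~Martinova, \emph{The Koszul property for truncations of nonstandard graded polynomial rings}, arXiv:2503.17541, 2025.

\bibitem[ERT94]{ERT94}
D.~Eisenbud, A.~Reeves, and B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv.\ Math.\ \textbf{109} (1994), 168--187.

\bibitem[HRW98]{HRW98}
J.~Herzog, V.~Reiner, and V.~Welker, \emph{The Koszul property in affine semigroup rings}, Pacific J.\ Math.\ \textbf{186} (1998), 39--65.

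\bibitem[HW08]{hardyWright}
G.~H.~Hardy and E.~M.~Wright, \emph{An introduction to the theory of numbers}, sixth ed., Oxford University Press, 2008.

\bibitem[Nym72]{nymann72}
J.~E.~Nymann, \emph{On the probability that $k$ positive integers are relatively prime}, J.\ Number Theory \textbf{4} (1972), 469--473.

\bibitem[Pri70]{priddy70}
S.~B.~Priddy, \emph{Koszul resolutions}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{152} (1970), 39--60.

\end{thebibliography}

\end{document}
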